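# Loop Groups beyond Positive Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hilbert tensor product of an irreducible positive energy representation and an irreducible negative energy representation of a loop group $LG$ is irreducible, and determines its two factors, once the rank of $G$ is large compared with the two levels. Thus at every level, for groups of large rank, there are irreducible unitary representations which are covariant under diffeomorphisms of the circle and whose energy is unbounded in both directions. In the same range, the bounded operators on the Wess–Zumino–Witten state space which commute with conjugation by loops form exactly the complexified Verlinde algebra. The proof combines the null field of an integrable representation with an energy cutoff and an average over $G$.

---

The unitary representation theory of loop groups has been developed almost entirely under the hypothesis of positive energy. That hypothesis gives complete reducibility, a classification by highest weights, and an intertwining action of $\operatorname{Diff}^+(S^1)$ [S], [GW], [PS]. It also makes the Dirac family of Freed, Hopkins and Teleman Fredholm, and so underlies their identification of the Verlinde ring with twisted $K$-theory [FHT1].

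Much less is known without it. Evaluation representations, and their products with highest weight modules [CP], are tied to points of the circle and are not diffeomorphism covariant. The energy representation of a one-dimensional gauge group is reducible [AHTV]. Neretin [N] has constructed large families of representations of loop groups and of $\operatorname{Diff}^+(S^1)$. But for simple $G$ we know of no earlier example of a covariant representation, of neither positive nor negative energy, which was shown to be irreducible under $LG$. One could therefore hope that irreducibility and covariance force the energy to have a sign.

We show that they do not. Let $H$ and $H'$ be positive energy representations of levels $k$ and $l$. The Hilbert space $H\otimes\overline{H'}$ carries an action of $LG\times LG$, which we restrict to the diagonal. The main result, Theorem 2.5, says that this restriction loses nothing if the rank of $G$ is large compared with $k$ and $l$: the diagonal generates the same von Neumann algebra as the product. In physical language, the charge density at one instant generates both chiral current algebras, and with them the time evolution.

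For $k=l$ this gives the Verlinde algebra a new meaning. The sum $\bigoplus_\lambda H_\lambda\otimes\overline{H_\lambda}$ over the irreducibles of level $k$ is the Peter–Weyl space of $LG$, and the diagonal action is conjugation. The algebra of invariant operators then turns out to be finite dimensional (Corollary 2.7):
$$\operatorname{End}_{LG}\Bigl(\bigoplus_\lambda H_\lambda\otimes\overline{H_\lambda}\Bigr)\;\cong\;K_G^{k+h^\vee+\dim G}(G)\otimes\mathbb C. \tag{0.1}$$

The theorem is not algebraic. The finite energy vectors in $H\otimes\overline{H'}$ form a module for the affine Lie algebra which is in general far from simple; see [Ks], [LZ] for its quantized form. Nor is there an abelian model, since the statement is false for tori. The closest analogue is the irreducibility of mixed tensor representations of the infinite unitary group [Ki], [O]. Here, however, the rank of $G$ is finite.

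In §1 we prove bounds on currents which are uniform in the rank. The main theorem and its consequences are stated in §2, and the key computation occupies §3. An intertwiner must send ground states to vectors which satisfy the null relation of an integrable representation. We test that relation against currents of frequency about $N\Lambda$, where $G=SU(N)$ and $\Lambda$ is an energy cutoff. After normal ordering, one linear term survives with a coefficient of order one, and every other term is small when averaged over $G$. In §4 the Sugawara formula turns this into an inequality: the mass of such a vector near energy $\Lambda$ is at most $O(k/N)$ times a weighted mass on about $\log N$ neighbouring dyadic scales. Summing over scales shows that the vector is itself a ground state.

The result has limits. The rank bound is effective, but we have not computed it and do not claim it is sharp. In particular we prove nothing for $SU(2)$ or the exceptional groups. We also do not classify the covariant irreducible representations.

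**Contents**

Section 1: Currents and energy
 §1.1. Basic definitions
 §1.2. Energy bounds uniform in the rank
 §1.3. Averaging over the group

Section 2: Two-sided representations
 §2.1. The diagonal action
 §2.2. Main theorem and consequences

Section 3: The null relation
 §3.1. The equation satisfied by an intertwiner
 §3.2. Normal ordering
 §3.3. Estimate of the remainder

Section 4: Proofs
 §4.1. The proof for $SU(N)$
 §4.2. The proof for general $G$
 §4.3. Examples

## §1 Currents and energy

### §1.1. Basic definitions

Let $G$ be a compact, simple, simply connected Lie group. Let $\mathfrak g$ be its complexified Lie algebra, with the invariant form $(\cdot,\cdot)$ for which long roots have square length $2$. A *representation of $LG$ of level $k$* is a strongly continuous unitary representation of the universal central extension of $LG=C^\infty(S^1,G)$ in which the central circle acts with weight $k$.

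We use the following facts from [PS], [GW], [Ka]. A positive energy representation is a Hilbert direct sum of irreducibles $H_\lambda$, indexed by the dominant weights $\lambda$ of level at most $k$. Each $H_\lambda$ has a projective intertwining action of $\operatorname{Diff}^+(S^1)$. We normalize its energy operator $\mathsf E$ to have lowest eigenvalue $0$. The *ground space* $\ker\mathsf E$ is the $G$-module $V_\lambda$. The finite energy vectors lie in the domain of all products of the currents $J_n(x)$, where $n\in\mathbb Z$ and $x\in\mathfrak g$. The current $J_n(x)$ lowers energy by $n$, and
$$[J_m(x),J_n(y)]=J_{m+n}([x,y])+km\,(x,y)\,\delta_{m+n,0},\qquad J_n(x)^*=J_{-n}(x^*). \tag{1.1}$$
If $e$ is a long root vector, then the $J_n(e)$ commute and satisfy the *null relation* [LL, §6.6]
$$\Bigl(\sum_{n\in\mathbb Z}J_n(e)\,w^{-n}\Bigr)^{k+1}=0. \tag{1.2}$$

For the rest of this section $G=SU(N)$. Let $\{x_a\}$ be an orthonormal basis of traceless Hermitian matrices, and write $J_n^a=J_n(x_a)$. The Casimir operator $\Delta=\sum_a(J_0^a)^2$ acts on $V_\nu$ by $\operatorname{cas}(\nu)=(\nu,\nu+2\rho)$. On the adjoint representation it is $2N$. The Sugawara formula on $H_\lambda$ reads
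$$\sum_{n>0}\sum_a J_{-n}^aJ_n^a=(k+N)\,\mathsf E+\tfrac12\bigl(\operatorname{cas}(\lambda)-\Delta\bigr). \tag{1.3}$$
We fix the root triple $e=E_{12}$, $f=E_{21}$, $h=E_{11}-E_{22}$, and write $gx$ for $\operatorname{Ad}_g x$.

### §1.2. Energy bounds uniform in the rank

Let $\Lambda\ge1$ be an integer, and let $Q$ be the spectral projection onto $\mathsf E\le\Lambda$. Vectors in the following estimates have finite energy.

**Lemma 1.4.** *Suppose $k\le N$. For $\varphi\in H_\lambda$ and any $L\ge1$,*

(i) $\displaystyle\sum_{n>0}\sum_a\|J_n^a\varphi\|^2\le4N\langle\varphi,\mathsf E\varphi\rangle$,

(ii) $\displaystyle\sum_{0<n\le L}\sum_a\|QJ_n^a\varphi\|^2\le(kL+11N\Lambda)\,\|\varphi\|^2$.

The point of (ii) is that $L$ is not multiplied by $N$.

*Proof.* A highest weight $\nu$ which occurs at energy $d$ has the form $\lambda+\beta$, where $\beta$ is a sum of at most $d$ roots. For any root $\alpha$ we have $|(\lambda+\rho,\alpha)|\le k+N$. Hence $\operatorname{cas}(\lambda)-\operatorname{cas}(\nu)\le2(k+N)d$, and (i) follows from (1.3).

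The quadratic form in (ii) preserves energy, so we may assume that $\varphi$ has a definite energy $d$. If $d\le2\Lambda$, use (i). Otherwise only modes $n\ge d-\Lambda>\Lambda$ contribute. The adjoint of $\varphi\mapsto(QJ_n^a\varphi)_{n,a}$ sends a family $\zeta_{n,a}$, of energies $d-n\le\Lambda$, to $\sum J_{-n}^a\zeta_{n,a}$. Since $J_n^a\zeta_{m,b}=0$, we have
$$\Bigl\|\sum J_{-n}^a\zeta_{n,a}\Bigr\|^2=k\sum n\|\zeta_{n,a}\|^2+\sum\bigl\langle\zeta_{n,a},J_{n-m}([x_a,x_b])\,\zeta_{m,b}\bigr\rangle .$$
Put $\zeta=\sum\zeta_{n,a}\otimes x_a\in QH_\lambda\otimes\mathfrak g$ and $\Theta_p=\sum_aJ_p^a\otimes\operatorname{ad}x_a$. The first term on the right is at most $kL\|\zeta\|^2$. The second equals $-\sum_{|p|\le\Lambda}\langle\zeta,\Theta_p\zeta\rangle$.

We have $\sum_a(\operatorname{ad}x_a)^2=2N$, so Cauchy–Schwarz and (i) give
$$\Bigl\|\sum_{p=1}^{\Lambda}\Theta_p\zeta\Bigr\|^2\le2N\Lambda\cdot4N\Lambda\,\|\zeta\|^2 .$$
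Also $\Theta_{-p}=\Theta_p^*$. Finally, on $V_{\nu+\alpha}\subset V_\nu\otimes\mathfrak g$, with $\alpha$ a root or zero, $\Theta_0$ is the scalar $(\nu+\rho,\alpha)+\frac12(\alpha,\alpha)-N$. Its absolute value is at most $3N+2\Lambda$. The three contributions add up to at most $11N\Lambda\|\zeta\|^2$. ∎

**Lemma 1.5.** *There is a constant $C$, depending only on the level, such that for $x\in\{e,f,h\}$ and $g\in G$,*
$$\sum_{n\ge0}\|J_n(gx)\varphi\|^2\le C\,\langle\varphi,(\mathsf E+1)\varphi\rangle .$$

*Proof.* Decompose $H_\lambda$ under the affine $\mathfrak{sl}_2$ of the triple $ge,gf,gh$, which acts at level $k$. Each irreducible summand has ground spin at most $k/2$, and its own normalized energy is at most $\mathsf E$. Now apply (1.3) with $N=2$. ∎

### §1.3. Averaging over the group

**Lemma 1.6.** *Let $y=y_1\otimes\dots\otimes y_u$ with $y_i\in\{e,f,h\}$. Put $\varepsilon=1$ if $y$ has nonzero weight, and $\varepsilon=0$ otherwise. Then for every linear map $\Phi$ from $\mathfrak g^{\otimes u}$ to a Hilbert space,*
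$$\int_G\|\Phi(gy)\|^2\,dg\le C_u\,N^{-u-\varepsilon}\sum_{a_1,\dots,a_u}\|\Phi(x_{a_1}\otimes\dots\otimes x_{a_u})\|^2 .$$

*Proof.* It suffices to prove $\int|\langle s,gy\rangle|^2dg\le C_uN^{-u-\varepsilon}$ for unit vectors $s\in\mathfrak{gl}_N^{\otimes u}$. We may integrate over $U(N)$. By the triangle inequality we may also assume that $y=E_{i_1j_1}\otimes\dots\otimes E_{i_uj_u}$.

Each of the two factors of $|\langle s,gy\rangle|^2$ contains $u$ entries of $g$ and $u$ entries of $\bar g$. Weingarten's formula [CS, §2] writes the integral as a sum over pairs $\sigma,\tau$ of bijections between the $2u$ entries of $g$ and the $2u$ entries of $\bar g$. Here $\sigma$ must match the column indices, $\tau$ contracts the row indices, and the coefficient is $\operatorname{Wg}(\tau\sigma^{-1})$. That coefficient is $O(N^{-2u})$, and it is $O(N^{-2u-1})$ if $\sigma\ne\tau$.

Suppose $\tau$ makes $m$ pairings inside the first factor. Then it makes $m$ inside the second. The contraction is an inner product of two $m$-fold partial traces of $s$, so it is at most $N^m$ in absolute value. Terms with $m<u$ are therefore $O(N^{-u-1})$, and terms with $m=u$ are $O(N^{-u})$.

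If $y$ has nonzero weight, then $(i_1,\dots,i_u)$ is not a permutation of $(j_1,\dots,j_u)$. In that case a nonzero term with $m=u$ has $\sigma\ne\tau$, and it too is $O(N^{-u-1})$. ∎

## §2 Two-sided representations

### §2.1. The diagonal action

Let $G$ again be arbitrary.

**Definition 2.1.** A *two-sided representation of bilevel $(k,l)$* is a Hilbert tensor product $\mathcal K=H\otimes\overline{H'}$, where $H$ and $H'$ are positive energy representations of levels $k,l\ge0$. We let $LG$ act diagonally, at level $k-l$.

Write $J_n(x)$ for the currents of $H$. Write $K_n(x)$ for the action of the Fourier mode $-n$ on $\overline{H'}$. The $K_n$ satisfy (1.1) at level $l$ and make $\overline{H'}$ a positive energy module, so §1 applies to them. The diagonal currents are
$$D_n(x)=J_n(x)+K_{-n}(x). \tag{2.2}$$
When both factors are irreducible we write $\mathcal K=\mathcal K_{\lambda\mu}$, where $V_\lambda$ and $V_\mu$ are the ground spaces of the two factors. Let $\mathsf E_1,\mathsf E_2\ge0$ be their energy operators, and put $\mathsf E=\mathsf E_1+\mathsf E_2$. Rotation of the circle is generated by $\mathsf E_1-\mathsf E_2$. The flow of $\mathsf E$ does not normalize the diagonal group.

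**Lemma 2.3.** *The ground space $V_\lambda\otimes V_\mu$ generates all finite energy vectors of $\mathcal K_{\lambda\mu}$ under the $D_n$.*

*Proof.* If $v'\in V_\mu$ and $n>0$, then $D_{-n}(v\otimes v')=J_{-n}v\otimes v'$. So the generated subspace contains $H_{\rm fin}\otimes V_\mu$. If it contains $H_{\rm fin}\otimes v'$, then by (2.2) it contains $H_{\rm fin}\otimes K_{-n}(x)v'$. ∎

**Lemma 2.4.** *There is no nonzero bounded $LG$-map between two-sided representations of different bilevels.*

*Proof.* The central circle determines $k-l$. For a Hermitian unit vector $x\in\mathfrak g$, consider
$$W_n=\exp\bigl(i\,n^{-1/2}(D_n(x)+D_{-n}(x))\bigr),$$
which is the action of an element of the central extension. It is a product of Weyl operators for two oscillators. Vectors of energy less than $n$ are vacua for both, so between such vectors $\langle v,W_nv'\rangle=e^{-(k+l)/2}\langle v,v'\rangle$. Hence $W_n\to e^{-(k+l)/2}$ weakly. A nonzero intertwiner forces the two limits to agree. ∎

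### §2.2. Main theorem and consequences

**Theorem 2.5.** *For each $l\ge1$ there is a constant $C_l$ with the following property. Let $k\ge l$, and suppose that the rank $r\ge2$ of $G$ satisfies*
$$r\ \ge\ C_l\,k\log r .$$
*Then every bounded $LG$-map between two-sided representations of bilevel $(k,l)$ is an $LG\times LG$-map. In particular, the representations $\mathcal K_{\lambda\mu}$ of $LG$ are irreducible and pairwise inequivalent.*

The case $k<l$ follows by complex conjugation. When the hypothesis holds, for $(k,l)$ or for $(l,k)$, we say that we are in the *stable range*. For fixed $k,l\ge1$ this range contains all but finitely many $G$. The theorem is proved in §4.

**Corollary 2.6.** *Let $m\in\mathbb Z$. For all but finitely many $G$, the group $LG$ has an irreducible unitary representation of level $m$ which admits a projective intertwining action of $\operatorname{Diff}^+(S^1)$ and has neither positive nor negative energy. The number of inequivalent such representations tends to infinity with the rank.*

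*Proof.* Take $k,l\ge1$ with $k-l=m$, and let diffeomorphisms act on both factors of $\mathcal K_{\lambda\mu}$. A representation of positive or negative energy has a bilevel with a zero entry. Now apply Theorem 2.5 and Lemma 2.4. ∎

Let $R^k(LG)$ be the Verlinde ring and $h^\vee$ the dual Coxeter number. The Dirac family gives an isomorphism of $R^k(LG)$ with $K_G^{k+h^\vee+\dim G}(G)$, where $k+h^\vee$ is the twisting [FHT1, Theorem 3.43]. The family of $H_\lambda$ is supported on a single conjugacy class, which determines $\lambda$. The complexified $K$-group is the algebra of functions on this finite set of classes [FHT2].

**Corollary 2.7.** *If $(k,k)$ is in the stable range, then the commutant of $LG$ on $\bigoplus_\lambda H_\lambda\otimes\overline{H_\lambda}$ is the complexified Verlinde algebra, as in (0.1). A function acts on the summand $\lambda$ by its value on the support of the Dirac family of $H_\lambda$.*

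*Proof.* The summands are irreducible and pairwise inequivalent. ∎

**Corollary 2.8.** *In the stable range, every closed invariant subspace of a finite sum of the $\mathcal K_{\lambda\mu}$ is isomorphic to such a sum. The Dirac families of the two factors identify the Grothendieck group of these representations of $LG$ with*
$$K_G^{k+h^\vee+\dim G}(G)\otimes K_G^{l+h^\vee+\dim G}(G).$$

*Proof.* By Theorem 2.5, invariant projections and equivalences for $LG$ are also invariant projections and equivalences for $LG\times LG$. ∎

## §3 The null relation

Throughout this section $G=SU(N)$ and $1\le l\le k\le N$. The letter $C$ denotes constants which depend only on $l$. They do not depend on $N$, on $k$, on the highest weights, or on the cutoff.

### §3.1. The equation satisfied by an intertwiner

Let $F\colon\mathcal K_{\lambda\mu}\to\mathcal K_{\lambda'\mu'}$ be a bounded $LG$-map, where both spaces have bilevel $(k,l)$. Put $V=V_\lambda\otimes V_\mu$ and
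$$\xi=F|_V\ \in\ \operatorname{Hom}(V,\mathcal K_{\lambda'\mu'}),$$
with the Hilbert–Schmidt norm. The operators $J_n$, $K_n$, $\mathsf E$ act on this space by composition on the left. Define also
$$\kappa(x)\xi=\xi\circ K_0(x).$$
It commutes with all of them.

We have no regularity for $\xi$. We therefore regard it as an element of the direct product of the joint eigenspaces of $\mathsf E_1$ and $\mathsf E_2$, on which every current acts. Pairing with finite energy vectors shows that $D_nFv=FD_nv$ in this product, for each finite energy vector $v$.

Define
$$A_n(x)=\begin{cases}J_n(x),&n>0,\\ \kappa(x)-K_0(x),&n=0,\\ -K_{-n}(x),&n<0.\end{cases} \tag{3.1}$$
Thus $A_n$ lowers $\mathsf E$ by $|n|$. Our aim is to show that every $A_n(x)$ annihilates $\xi$.

Introduce the mutually commuting series
$$P(w)=\sum_{p>0}K_{-p}(e)w^p,\qquad S(w)=\sum_{p\ge0}K_p(e)w^{-p},\qquad U(w)=\kappa(e)+\sum_{p>0}J_p(e)w^p .$$
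Then $U-S=\sum_nA_n(e)w^n$. Set
$$Y(w)=\sum_mY_mw^m=\sum_{j=1}^{l+1}\binom{l+1}{j}P^{\,l+1-j}\,(U^j-S^j). \tag{3.2}$$

**Lemma 3.3.** *We have $Y(w)\xi=0$. The same holds with $e$ replaced by $ge$, for any $g\in G$.*

*Proof.* By (1.2), $(P+S)^{l+1}=0$ on both the source and the target. On $v\in V$ this says $(P+K_0(e))^{l+1}v=0$.

Let $D^+=\sum_{p>0}D_p(e)w^p$. The $J_p(e)$ with $p>0$ commute with $P$ and annihilate $V$, so $(D^+)^j=P^j$ on $V$. Since $K_0(e)$ preserves $V$, we obtain
$$\sum_{j=0}^{l+1}\binom{l+1}{j}(D^+)^{l+1-j}K_0(e)^jv=0 .$$
Apply $F$ and move it past $D^+$. Because $D^++\kappa(e)=P+U$, the result is $(P+U)^{l+1}\xi=0$. Now subtract $(P+S)^{l+1}\xi=0$. The argument applies equally to $ge$. ∎

### §3.2. Normal ordering

Fix an integer $\Lambda\ge1$. From now on $Q$ is the projection onto total energy $\mathsf E\le\Lambda$, and
$$M=N\Lambda .$$
For $|n|\le\Lambda$ define
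$$T_n=M^{-2l}\sum_{1\le q_1,\dots,q_l\le M}K_{q_1}(f)\cdots K_{q_l}(f)\;Y_{q_1+\dots+q_l+n}. \tag{3.4}$$
Then $QT_n\xi=0$ by Lemma 3.3.

We need some vocabulary to expand $T_n$. With $x\in\{e,f,h\}$ and $p>0$, there are three types of *letter*:

- *creation letters* $K_{-p}(x)$, of degree $p$;
- *zero letters* $K_0(x)$, $\kappa(e)$, $A_0(e)$, of degree $0$;
- *annihilation letters* $K_p(x)$, of degree $-p$, and $J_p(e)$, of degree $p$.

A *word of order $s$* is a family of operators
$$R_n=\sum r_n(\text{modes})\;L_1L_2\cdots,\qquad|n|\le\Lambda,$$
with the following properties. The product has at most $s$ letters, and only their modes $p$ vary in the sum. These modes are at most $CM$, and the total degree is $n$. The total weight of the letters is the weight of $e$. The scalar coefficients satisfy
$$|r_n|\le C\,M^{1-s}.$$

A word is *reduced* if its creation letters come first, its zero letters next and its annihilation letters last, and if it ends in $A_0(e)$ whenever it has no annihilation letter.

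**Proposition 3.5.** *There is a number $\alpha\ge1$, and there are at most $C$ reduced words $R^{(i)}$, each of order between $2$ and $2l+1$, such that*
$$QT_n=\alpha\,QA_n(e)+\sum_iQR_n^{(i)},\qquad|n|\le\Lambda .$$
*The identity remains true, with the same coefficients, when $e,f,h$ are replaced by $ge,gf,gh$.*

*Proof.* We first check that only modes up to $(l+3)M$ contribute to $QT_n$. In a term of (3.2) containing $U^j$, the modes are nonnegative and add up to at most $lM+\Lambda$. A term of $T_n$ containing $S^j$ raises energy by $n$. Because of $Q$, it sees only vectors of energy at most $2\Lambda$. So the modes from $S^j$ add up to at most $2\Lambda$, and those from $P$ to at most $lM+3\Lambda$. Therefore $QT_n$ is $Q$ times a sum of boundedly many words of order $2l+1$.

Next we record what happens when adjacent letters are exchanged. The letters $J_p(e)$ and $\kappa(e)$ commute with all letters. For two $K$'s, relation (1.1) produces extra terms of three kinds.

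(a) Two nonzero modes merge into one mode. We split the result according to whether that mode is positive, negative or zero. The new coefficient is a sum of at most $CM$ old ones. Length and order both drop by one.

(b) Two nonzero modes give a central term, of size at most $CM$, which is summed over at most $CM$ values. Length and order both drop by two.

(c) A zero mode merges with another mode. There is no new summation. The length drops by one, and we keep the order unchanged.

In the $j$-th term of (3.2), put the block $K_{q_1}(f)\cdots K_{q_l}(f)P^{\,l+1-j}$ into the order creation, zero, annihilation. Leave the last $j$ letters alone. This takes boundedly many steps. Every resulting word has at least two letters, and hence order at least two, unless $j=1$ and the block has become a scalar.

That scalar is the vacuum expectation value of the block, and it multiplies $U-S$. To compute it, let $\Omega$ be the level $l$ vacuum and $L_{-1}$ the translation operator. Then
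$$P(w)^l\,\Omega=w^le^{wL_{-1}}K_{-1}(e)^l\,\Omega,\qquad e^{-wL_{-1}}K_q(f)\,e^{wL_{-1}}=\sum_{i=0}^q\binom qi w^{q-i}K_i(f).$$
The $K_i(f)$ commute, and $K_0(f)^*\Omega=0$. By energy conservation, only the term with every $i=1$ contributes. Since $\langle\Omega,K_1(f)^lK_{-1}(e)^l\Omega\rangle=(l!)^2$, we find
$$\langle\Omega,K_{q_1}(f)\cdots K_{q_l}(f)P(w)^l\,\Omega\rangle=(l!)^2\,q_1\cdots q_l\;w^{q_1+\dots+q_l}.$$
The scalar terms thus add up to $\alpha A_n(e)$, with
$$\alpha=(l+1)(l!)^2\Bigl(\frac{M+1}{2M}\Bigr)^l\ge1 .$$

It remains to reduce the other words. The part of $U^j-S^j$ with no annihilation letter is $\kappa(e)^j-K_0(e)^j$. We write it as
$$\Bigl(\sum_{i=0}^{j-1}\kappa(e)^iK_0(e)^{j-1-i}\Bigr)A_0(e).$$
Then every word without annihilation letters is already reduced. In the remaining words, expand $A_0=\kappa-K_0$ and move the zero letters to the left of the annihilation letters. This uses only (c), which changes neither the order nor the number of annihilation letters.

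Only the commutation relations of the triple were used, which gives the last assertion. ∎

### §3.3. Estimate of the remainder

Choose $B$, depending only on $l$, so that the words of Proposition 3.5 multiplied on the left by $Q$ see only energies up to $BM$. More precisely, $BM$ should exceed $\Lambda$ plus the largest possible sum of annihilation modes. Put
$$W_\Lambda=\langle\xi,\,\omega_\Lambda(\mathsf E)\,\xi\rangle,\qquad\omega_\Lambda(d)=\begin{cases}\min(1,d/\Lambda),&d\le BM,\\0,&d>BM.\end{cases} \tag{3.6}$$

**Lemma 3.7.** *Let $X_q^g=X^1_{q_1}(gy_1)\cdots X^u_{q_u}(gy_u)$ be the string of annihilation letters in one of these words, conjugated by $g$, with $u\ge1$. Let $t=2$ if both $J$ and $K$ occur in it, and $t=1$ otherwise. Let $\varepsilon$ be as in Lemma 1.6. Then, summing over the allowed modes,*
$$\int_G\sum_q\|QX_q^g\,\xi\|^2\,dg\le C\,k\,M^uN^{-t-\varepsilon}\,W_\Lambda .$$

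*Proof.* By Lemma 1.6 it suffices to show that
$$\sum_q\sum_{a_1,\dots,a_u}\|QX^1_{q_1}(x_{a_1})\cdots X^u_{q_u}(x_{a_u})\,\xi\|^2\le Ck\,M^uN^{u-t}\,W_\Lambda .$$
This quadratic form preserves $\mathsf E_1$ and $\mathsf E_2$. So we may replace $\xi$ by a joint eigenvector of total energy $d\le BM$. We may also replace $Q$ by the larger projection onto $\mathsf E_1\le\Lambda$, $\mathsf E_2\le\Lambda$. The form is then a tensor product of a form for the $J$'s and a form for the $K$'s.

Suppose there are $u_1\ge1$ letters $J$. By Lemma 1.4(ii), summing over the leftmost one costs a factor at most $CkM$. By Lemma 1.4(i) it also costs at most $4Nd=4Md/\Lambda$. Each of the others costs at most $CNM$, again by (i). The $J$'s therefore contribute at most
$$Ck\,M^{u_1}N^{u_1-1}\min(1,d/\Lambda).$$
The same bound holds for the $K$'s, with $l$ in place of $k$. A factor in which no letter occurs contributes at most $1$. ∎

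**Proposition 3.8.** *Let $R$ be one of the words of Proposition 3.5, and let $R^g$ be its conjugate by $g$. Then*
$$\int_G\sum_{|n|\le\Lambda}\|QR_n^g\,\xi\|^2\,dg\ \le\ C\,k\,\Lambda N^{-2}\,W_\Lambda+CN^{-2}\int_G\|QA_0(ge)\,\xi\|^2\,dg .$$

*Proof.* Let $R$ have order $s\ge2$, with $c$ creation letters and $u$ annihilation letters. Put $z=s-c-u$. There are at most $z$ zero letters.

We have $QK_{-p}=QK_{-p}Q$, and this vanishes for $p>\Lambda$. The adjoint form of Lemma 1.5 gives
$$\Bigl\|Q\sum_{p>0}K_{-p}(gx)\varphi_p\Bigr\|^2\le C\Lambda\sum_{0<p\le\Lambda}\|Q\varphi_p\|^2. \tag{3.9}$$
By Lemma 1.5, applied to the target and to the ground space of the source, each zero letter has norm at most $C\Lambda^{1/2}$ on the range of $Q$. Only the level $l$ enters these bounds.

*Case $u=0$.* Here $z\ge1$ and the word ends in $A_0(ge)$. There are at most $\Lambda^c$ choices of creation modes, and each determines $n$. Hence
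$$\sum_n\|QR_n^g\xi\|^2\le C\,\Lambda^{2c+z-1}M^{2-2c-2z}\,\|QA_0(ge)\xi\|^2\le C\,N^{-2(c+z-1)}\,\|QA_0(ge)\xi\|^2 .$$
Since $c+z=s\ge2$, this is bounded as claimed.

*Case $u\ge1$.* Remove the creation and zero letters by the bounds above, at the cost of a factor $C\Lambda^{c+z}$. For fixed $n$ and fixed creation modes, the annihilation modes $q$ satisfy one linear equation. Let $\mathcal N\le CM^{u-1}$ bound the number of its solutions, and apply Cauchy–Schwarz to the sum over them. Each $q$ occurs for at most $\Lambda^c$ choices of $n$ and creation modes. Therefore
$$\sum_n\|QR_n^g\xi\|^2\le C\,\Lambda^{2c+z}M^{2-2s}\,\mathcal N\sum_q\|QX_q^g\xi\|^2 .$$
Integrate over $G$, and use Lemma 3.7 together with $\Lambda/M=N^{-1}$ and $\Lambda/M^2\le N^{-2}$:
$$\int_G\sum_n\|QR_n^g\xi\|^2\,dg\le C\,k\,M\,W_\Lambda\cdot N^{-2c-2z-t-\varepsilon}\,\frac{\mathcal N}{M^{u-1}} . \tag{3.10}$$
We claim that the factor after the dot is at most $CN^{-3}$.

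- If $c+z\ge1$, this holds because $t\ge1$.
- If $c=z=0$, the annihilation letters carry the whole weight, so $\varepsilon=1$. This settles the case $t=2$.
- If $c=z=0$ and $t=1$, the modes $q_i$ are positive and add up to $|n|\le\Lambda$. We may then take $\mathcal N=\Lambda^{u-1}$. Since $u=s\ge2$, this gives $\mathcal N/M^{u-1}\le N^{-1}$.

Finally, $MN^{-3}=\Lambda N^{-2}$. ∎

## §4 Proofs

### §4.1. The proof for $SU(N)$

We keep the notation of §3.

**Proposition 4.1.** *There is a constant $C'_l$ such that, if $k\ge l$ and $N\ge C'_l\,k\log N$, then every bounded $LSU(N)$-map $F\colon\mathcal K_{\lambda\mu}\to\mathcal K_{\lambda'\mu'}$ is a scalar when $(\lambda,\mu)=(\lambda',\mu')$, and is zero otherwise.*

Replacing $F$ by $F^*$ if necessary, we assume that
$$\operatorname{cas}(\lambda')+\operatorname{cas}(\mu')\ge\operatorname{cas}(\lambda)+\operatorname{cas}(\mu). \tag{4.2}$$
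The proof compares an upper and a lower bound for the finite quantity
$$I_\Lambda=\sum_{|n|\le\Lambda}\sum_a\|QA_n(x_a)\,\xi\|^2 .$$

**Lemma 4.3.** *If $N$ exceeds a constant depending only on $l$, then $I_\Lambda\le Ck\Lambda W_\Lambda$.*

*Proof.* By Schur orthogonality,
$$\int_G\|QA_n(ge)\xi\|^2\,dg=\frac1{N^2-1}\sum_a\|QA_n(x_a)\xi\|^2 .$$
By Lemma 3.3 and Proposition 3.5, $\alpha\,QA_n(ge)\xi=-\sum_iQR_n^{(i),g}\xi$, with $\alpha\ge1$. Take square norms, sum over $n$, integrate over $g$, and apply Proposition 3.8. After multiplying by $N^2-1$ we get
$$I_\Lambda\le Ck\Lambda W_\Lambda+CN^{-2}I_\Lambda .$$
For large $N$ the last term is absorbed on the left. ∎

**Lemma 4.4.** *If $V_\nu\subset V_\lambda\otimes V_\sigma$ and $\lambda$ has level at most $N$, then $\operatorname{cas}(\nu)\le\operatorname{cas}(\lambda)+3\operatorname{cas}(\sigma)$.*

*Proof.* We have
$$\operatorname{cas}(\nu)\le\operatorname{cas}(\lambda+\sigma)=\operatorname{cas}(\lambda)+\operatorname{cas}(\sigma)+2(\lambda,\sigma).$$
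Let $\varpi_i$ be the fundamental weights, with $\varpi_0=\varpi_N=0$. Since $\sigma$ is dominant, the sequence $(\varpi_i,\sigma)$ is concave and vanishes at both ends. Its sum $(\rho,\sigma)$ is therefore at least $N/2$ times its maximum. Hence
$$(\lambda,\sigma)\le N\max_i(\varpi_i,\sigma)\le2(\rho,\sigma)\le\operatorname{cas}(\sigma).\qquad∎$$

**Lemma 4.5.** *We have $N\langle\xi,\mathsf EQ\xi\rangle\le3I_\Lambda$.*

*Proof.* Let $\eta=Q\xi$ and $Z=\sum_a\|A_0(x_a)\eta\|^2$. The group $G\times G$ acts on $\operatorname{Hom}(V,\mathcal K_{\lambda'\mu'})$ by conjugation. Its second factor has generators $-A_0$. Since $\eta$ is invariant under the diagonal, the first factor acts on $\eta$ by $+A_0$. So the Casimir of either factor has expectation $Z$ in $\eta$.

Let $\Delta_1,\Delta_2$ be the Casimirs of $J_0,K_0$ acting on the target. They commute with $G\times G$. Suppose $\Delta_1=\operatorname{cas}(\nu)$ on a component of type $\sigma$ for the first factor, where $V_\nu$ is the type in the target. Then $V_\sigma\subset V_\nu\otimes V_\lambda^*$, so $V_\nu\subset V_\lambda\otimes V_\sigma$. The same holds for the second factor. Lemma 4.4 gives
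$$\langle\eta,\Delta_1\eta\rangle\le\operatorname{cas}(\lambda)\|\eta\|^2+3Z,\qquad\langle\eta,\Delta_2\eta\rangle\le\operatorname{cas}(\mu)\|\eta\|^2+3Z .$$
Add the formulas (1.3) for the two factors of the target, and use (4.2):
$$\sum_{n\ne0}\sum_a\|A_n(x_a)\eta\|^2\ \ge\ N\langle\eta,\mathsf E\eta\rangle-3Z .$$
Finally, $A_n\eta$ is the part of $A_n\xi$ of energy at most $\Lambda-|n|$. It vanishes for $|n|>\Lambda$, and its norm is at most $\|QA_n\xi\|$. ∎

*Proof of Proposition 4.1.* Let $\xi_j$ be the part of $\xi$ with $2^{j-1}<\mathsf E\le2^j$, for $j\ge0$. Let $\xi_+=\sum_j\xi_j$ be the part of nonzero energy. Lemmas 4.3 and 4.5, with $\Lambda=2^j$, give
$$\|\xi_j\|^2\le\frac{Ck}{N}\,W_{2^j}. \tag{4.6}$$

We sum the weights (3.6) over $j$ at a fixed energy $d\ge1$. The scales with $2^j\ge d$ contribute at most $2$. The other scales contribute only if $d/(BN)\le2^j<d$, and there are at most $C\log N$ of these. At $d=0$ all the weights vanish. So summing (4.6) gives
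$$\|\xi_+\|^2\le\frac{Ck\log N}{N}\,\|\xi_+\|^2 .$$
The norm is finite because $F$ is bounded. For a suitable $C'_l$ we conclude that $\xi_+=0$.

Then $W_\Lambda=0$, so $I_\Lambda=0$ by Lemma 4.3. In particular $A_0(x)\xi=0$ for all $x$. Thus $\xi$ is a $G\times G$-map
$$V_\lambda\otimes V_\mu\longrightarrow V_{\lambda'}\otimes V_{\mu'} .$$
By Schur's lemma it is zero, unless the weights agree, in which case it is a scalar. By Lemma 2.3, an intertwiner is determined by its restriction to $V$. ∎

### §4.2. The proof for general $G$

*Proof of Theorem 2.5.* Take $C_l$ large enough that the hypothesis forces $r\ge9$. Then $G$ is classical. It contains a subgroup $SU(N)$ with $N=r$, of Dynkin index $\iota=2$ in the symplectic case and $\iota=1$ otherwise. Enlarge $C_l$ so that Proposition 4.1 applies at bilevel $(\iota k,\iota l)$.

Let $F$ be a bounded $LG$-map between two-sided representations of bilevel $(k,l)$. On restriction to $LSU(N)$, each of the four factors is a direct sum of irreducibles. So the source and target of $F$ are sums of representations $\mathcal K_{\lambda\mu}$ of $LSU(N)$. By Proposition 4.1, each matrix block of $F$ intertwines $LSU(N)\times LSU(N)$. Hence so does $F$.

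Let $\Gamma\subset LG$ be the group of loops whose action on the first factor alone commutes with $F$. It contains $LSU(N)$. It is normalized by the constant loops, because $F$ commutes with their diagonal action.

Since $\mathfrak g$ is simple, there are finitely many conjugates $G_1,\dots,G_m$ of $SU(N)$ whose Lie algebras span that of $G$. The product map $G_1\times\dots\times G_m\to G$ has a smooth section near the identity. So $\Gamma$ contains every loop with values near the identity, and is an open subgroup. As $LG$ is connected, $\Gamma=LG$.

Thus $F$ commutes with the first factor and with the diagonal, and hence with $LG\times LG$. The representations $\mathcal K_{\lambda\mu}$ are irreducible and pairwise inequivalent for that group, which gives the last assertion. ∎

### §4.3. Examples

**Example 4.7** (conjugation). For $H'=H$ irreducible, $H\otimes\overline H$ is the space of Hilbert–Schmidt operators on $H$, and loops act by conjugation. This is a representation of $LG$ itself, with no central extension. In the stable range it is irreducible. So the conjugates of any nonzero Hilbert–Schmidt operator span a dense subspace. On the other hand, the trace is an invariant functional on the finite energy vectors. Its kernel is a proper submodule for the loop algebra, and it is dense in the Hilbert space.

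**Example 4.8** ($l=1$). Theorem 2.5 allows $k$ as large as $r/(C_1\log r)$. So a single group of large rank $r$ has irreducible covariant representations, of neither positive nor negative energy, at every level $m$ with $|m|+1\le r/(C_1\log r)$.

**Example 4.9** (tori). Let $T$ be a torus and $H$ an irreducible positive energy representation of $LT$ at a positive level. Conjugation on $H\otimes\overline H$ is a representation of an abelian group on an infinite dimensional space, so it is reducible. This is true whatever the rank of $T$. The factor $N$ in Lemma 4.5, and with it the theorem, comes from the shift $k\mapsto k+h^\vee$ in the Sugawara formula. This is the same shift that appears in the twisting of $K$-theory, and it vanishes for a torus.
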